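\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GFT}{\mathsf{GFT}}
\newcommand{\Profit}{\mathsf{Profit}}
\newcommand{\OPTD}{\GFT^{*}_{\mathrm{dist}}}
\newcommand{\WBB}{\textsf{WBB}}
\newcommand{\GBB}{\textsf{GBB}}
\newcommand{\Block}{\textnormal{\textsc{WBB-Block}}}
\newcommand{\Seller}{\textnormal{\textsc{WBB-Seller}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\argmax}{argmax}
\allowdisplaybreaks

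\title{Tight 2-Regret Bounds for Bilateral Trade under Partial Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When values are adversarial and no trade may be subsidized, a fixed-price mechanism for repeated bilateral trade can secure half of the gains from trade of the best fixed price, and no larger fraction. Azar, Fiat, and Fusco \cite{AFF24} proved this. Under partial feedback, they placed the additive loss, called the \emph{$2$-regret}, between $\Omega(T^{2/3})$ and $\tO(T^{3/4})$, and left the gap open.

We close the gap: the minimax $2$-regret is $\Theta(T^{2/3})$, with no logarithmic factor, under both one-bit and two-bit feedback. We also show that the minimax $(2+\eps)$-regret is $\min\{T^{2/3},\eps^{-2}\}$ up to an $O(\log^2 T)$ factor. Finally, still with one bit and no subsidies, we obtain $2$-regret $\tO(T^{2/3})$ against the best budget-feasible \emph{distribution} over price pairs.
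\end{abstract}

\section{Introduction}
\label{sec:intro}

In repeated bilateral trade, an intermediary meets $T$ seller--buyer pairs one after another. The seller of round $t$ holds an item worth $S^t\in[0,1]$ to her and $B^t\in[0,1]$ to the buyer. A \emph{fixed-price mechanism}, which knows neither value, offers $P^t$ to the seller and asks $Q^t$ of the buyer. If both agree, the item changes hands and creates \emph{gains from trade} $B^t-S^t$. Under \emph{partial feedback}, the mechanism then learns only who agreed (two bits), or only whether the trade took place (one bit).

What can be achieved for adversarial values depends on how subsidies are restricted. One may forbid a deficit in every round, or only in total:
\[
\textsf{Weak Budget Balance}\ (\WBB)\quad\subseteq\quad\textsf{Global Budget Balance}\ (\GBB).
\]
Under \GBB, the regret against the best fixed price is known up to polylogarithmic factors. It is $T^{1/2}$ if both values are revealed \cite{BCCF24}, $T^{2/3}$ if one value and the trade outcome are revealed \cite{CJLZ25,Jin26}, and $T^{3/4}$ under partial feedback \cite{BCCF24,CJLZ25,LCM25}.

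Under \WBB, the regret is linear \cite{CCCFL24a}. Azar, Fiat, and Fusco \cite{AFF24} therefore studied the \emph{$\alpha$-regret}, which is the benchmark minus $\alpha$ times the gains of the mechanism. They showed that it is linear for every $\alpha<2$ and sublinear for $\alpha=2$. They also determined the $2$-regret in all of their settings but one. For two prices and partial feedback, they proved $\Omega(T^{2/3})$ and $\tO(T^{3/4})$, and singled this out as the remaining open gap:
\begin{quote}
\textbf{\textit{How fast does the optimal $2$-regret of \WBB{} mechanisms grow under partial feedback?}}
\end{quote}

We show that the answer is $\Theta(T^{2/3})$ (Theorem~\ref{thm:main}). The same mechanism, tuned differently, has $(2+\eps)$-regret $O(\eps^{-2}\log^2T)$, and the dependence on $\eps$ is optimal (Theorem~\ref{thm:lower}). The additive loss is thus linear for $\alpha<2$, of order $T^{2/3}$ at $\alpha=2$, and at most polylogarithmic for every fixed $\alpha>2$.

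We then turn to the stronger benchmark of \cite{BCCF24}, the best distribution over price pairs that breaks even in expectation. Sublinear regret against it requires restrictions on the values \cite{BCCF24,LPCM26}. For adversarial values, \cite{BCCF24} gives a one-bit \GBB{} mechanism with $2$-regret $\tO(T^{3/4})$, and Ma, Song, and Tong \cite{MST26} recently proved that the factor $2$ is optimal under \GBB. Under \WBB, composing the results of \cite{AFF24} and \cite{BCCF24} gives only the factor $4$. We obtain the factor $2$ under \WBB, with the smaller additive loss $\tO(T^{2/3})$ (Theorem~\ref{thm:dist}). Table~\ref{tbl:results} collects the bounds and shows the gaps that remain.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|}
\hline
 & $\alpha=2$ & $\alpha=2+\eps$, \ $T^{-1/3}\le\eps\le1$\\
\hline\hline
Fixed price, previously & \multicolumn{2}{c|}{$\tO(T^{3/4})$ \cite{AFF24}}\\
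\hline
Fixed price, this paper & $O(T^{2/3})$ [Theorem~\ref{thm:main}] & $O(\eps^{-2}\log^2T)$ [Theorem~\ref{thm:main}]\\
\hline\hline
Distribution, previously & \multicolumn{2}{c|}{$\tO(T^{3/4})$, under \GBB{} only \cite{BCCF24}}\\
\hline
Distribution, this paper & $O(T^{2/3}\log^{2/3}T)$ [Theorem~\ref{thm:dist}] & $O(\eps^{-3}\log^2T)$ [Theorem~\ref{thm:dist}]\\
\hline\hline
Lower bound, both benchmarks & $\Omega(T^{2/3})$ \cite{AFF24} & $\Omega(\eps^{-2})$ [Theorem~\ref{thm:lower}]\\
\hline
\end{tabular}
\caption{\label{tbl:results}The $\alpha$-regret of \WBB{} partial-feedback mechanisms for adversarial values.}
\end{table}

Our starting point is the semi-feedback mechanism of Jin \cite{Jin26}. It runs exponential weights over the cells of a price grid, and rewards each cell with a surrogate made of a seller's term and a buyer's term. The terms are estimated separately, so that one uniformly random price estimates the buyer's term \emph{for all cells at once}. That mechanism needs to see the seller's value and to subsidize trades, and we can do neither.

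We keep the two-term surrogate and the shared estimate, and let one observed bit stand in for a whole \emph{block} of cells. This overestimates some rewards, but the factor $2$ has room to pay for it. A random endpoint of a cell collects half of the gains when the interval $[S^t,B^t]$ covers just one endpoint, and all of them when it covers the cell. The factor $2$ is therefore needed for at most two cells per round. If the blocks are cut at geometrically spaced quantiles of the current weights, then $O(\log T)$ blocks suffice, and the slack on the covered cells pays for the bias.

We borrow several other tools. Estimating a trader's surplus with a uniform price goes back to \cite{CCCFL24a,AFF24}, and covering a price by its two grid neighbors is from \cite{AFF24}. To remove logarithms we add a power regularizer to the entropy. Power regularizers were used for sparse gains in \cite{KP16}, and sums of regularizers in \cite{BCL18}. Section~\ref{sec:dist} uses a logarithmic bound on weights divided by their prefix sums, familiar from learning with one-sided feedback \cite{CGGG17}.

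\begin{remark}[The $T^{3/4}$ Barrier]
The upper bound of \cite{AFF24} minimizes ordinary regret against the best price on a grid. Under partial feedback, ordinary regret is $\Omega(T^{3/4})$ even against a smooth adversary \cite{CCCFL24b}, or when the constraint is relaxed to \GBB{} \cite{CJLZ25,LCM25}. Our mechanisms avoid this barrier because they make no such guarantee. They may fall well short of the best grid price whenever the factor $2$ has slack.
\end{remark}

\section{Notations and Preliminaries}
\label{sec:prelim}

We write $[n:m]=\{n,\dots,m\}$, $[n]=[1:n]$, and $[x]_+=\max\{x,0\}$. The indicator of an event is $\one[\cdot]$. The horizon $T$ is known and larger than a suitable absolute constant, and all hidden constants are absolute.

\medskip\noindent
\textbf{Repeated Bilateral Trade.}
An oblivious adversary fixes values $(S^t,B^t)_{t\in[T]}\in[0,1]^{2T}$. For an \emph{action} $(p,q)\in[0,1]^2$, let
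\begin{gather*}
Z^t(p,q)=\one[S^t\le p\ \wedge\ q\le B^t],\\
\GFT^t(p,q)=(B^t-S^t)\,Z^t(p,q),\qquad \Profit^t(p,q)=(q-p)\,Z^t(p,q).
\end{gather*}

\noindent
\textbf{Fixed-Price Mechanisms.}
A mechanism $\M$ chooses $(P^t,Q^t)$ from its past feedback and its own randomness. \emph{One-bit feedback} is $Z^t=Z^t(P^t,Q^t)$. \emph{Two-bit feedback} is the pair $(\one[S^t\le P^t],\one[Q^t\le B^t])$. We prove upper bounds with one bit and lower bounds with two, so every result holds in both models.

The mechanism is \WBB{} if $P^t\le Q^t$ always holds. Such an action trades exactly when $S^t\le P^t\le Q^t\le B^t$, so its gains lie in $[0,1]$. We put $\GFT^{\M}=\E[\sum_t\GFT^t(P^t,Q^t)]$.

\begin{definition}[Benchmarks and $\alpha$-Regret]
The \emph{fixed-price benchmark} and the \emph{distributional benchmark} are
\begin{align*}
\GFT^*&\textstyle=\max_{p\in[0,1]}\sum_t\GFT^t(p,p),\\
\OPTD&\textstyle=\sup_{\mu}\big\{\E_{(p,q)\sim\mu}[\sum_t\GFT^t(p,q)]\ :\ \E_{(p,q)\sim\mu}[\sum_t\Profit^t(p,q)]\ge0\big\},
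\end{align*}
where $\mu$ ranges over all distributions on $[0,1]^2$, including those that charge pairs with $p>q$. The \emph{$\alpha$-regret} of $\M$ against a benchmark is the supremum, over all values, of that benchmark minus $\alpha\cdot\GFT^{\M}$.
\end{definition}

Point masses on the diagonal are feasible, so $\OPTD\ge\GFT^*$. The $\alpha$-regret of a \WBB{} mechanism is nonincreasing in $\alpha$.

\medskip\noindent
\textbf{Surplus Decomposition.}
The seller's and the buyer's surpluses at a common price $y$ are
\begin{equation}
\label{eq:LR}
\begin{aligned}
L^t(y)&\textstyle=[y-S^t]_+\cdot\one[y\le B^t]=\int_0^1\one[S^t\le x\le y\le B^t]\,dx,\\
R^t(y)&\textstyle=[B^t-y]_+\cdot\one[S^t\le y]=\int_0^1\one[S^t\le y\le x\le B^t]\,dx.
\end{aligned}
\end{equation}
They satisfy $\GFT^t(y,y)=L^t(y)+R^t(y)$. Each is Lipschitz in one direction: for $y\le y'$,
\begin{equation}
\label{eq:lip}
L^t(y')\le L^t(y)+(y'-y),\qquad R^t(y)\le R^t(y')+(y'-y).
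\end{equation}
The \emph{mirror map} sends values $(S,B)$ to $(1-B,1-S)$ and actions $(p,q)$ to $(1-q,1-p)$. It preserves trade outcomes, gains, and \WBB, and it exchanges $L^t(y)$ with $R^t(1-y)$.

\medskip\noindent
\textbf{The Weight Update.}
For $\eta>0$ and $\theta\in(0,\infty]$, let
\[
\phi(v)=\frac{v\ln v}{\eta}+\frac{4v^{3/2}}{3\theta},\qquad h(v)=\min\{\eta v,\ \theta\sqrt v\}.
\]
Given vectors $g^1,g^2,\dots\in\mathbb{R}^K$, we choose weights in the probability simplex $\Delta_K$ by
\begin{equation}
\label{eq:update}
\textstyle w^t=\argmax_{w\in\Delta_K}F^t(w),\qquad F^t(w)=\sum_{r<t}\langle w,g^r\rangle-\sum_{k\in[K]}\phi(w_k).
\end{equation}
For $\theta=\infty$ this is exponential weights. The next lemma is the usual analysis of follow-the-regularized-leader (cf.\ \cite[Chapter~28]{LS20}), which we include for completeness.

\begin{lemma}[The Weight Update]
\label{lem:ftrl}
If $g^1,\dots,g^T\in[0,\frac1{2\eta}]^K$, then for every $k^*\in[K]$,
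\[
\sum_{t\in[T]}g^t_{k^*}\le\frac{\ln K}{\eta}+\frac4{3\theta}+\sum_{t\in[T]}\sum_{k\in[K]}\Big(w^t_kg^t_k+h(w^t_k)\,(g^t_k)^2\Big).
\]
\end{lemma}

\begin{proof}
Let $D(v,w)=\phi(v)-\phi(w)-\phi'(w)(v-w)$, and note that $\phi''(v)=\frac1{\eta v}+\frac1{\theta\sqrt v}\ge\frac1{h(v)}$. Fix $w>0$ and $g\in[0,\frac1{2\eta}]$. The concave function $f(v)=(v-w)g-D(v,w)$ has $f'(w)=g\ge0$ and $f'(2w)\le g-\frac{\ln2}{\eta}<0$. Its maximum is therefore attained in $[w,2w]$, where $\phi''\ge\frac1{2h(w)}$. Hence
\begin{equation}
\label{eq:stab}
\max_{v\ge0}f(v)\le\max_{v}\Big((v-w)g-\frac{(v-w)^2}{4h(w)}\Big)=h(w)\,g^2.
\end{equation}
Since $\phi'(v)\to-\infty$ as $v\to0$, all coordinates of $w^t$ are positive, so $\nabla F^t(w^t)$ is a multiple of the all-ones vector. Thus $F^t(v)=F^t(w^t)-\sum_kD(v_k,w^t_k)$ for all $v\in\Delta_K$. With \eqref{eq:stab}, this gives
\[
F^{t+1}(w^{t+1})-F^t(w^t)=\sum_k\big(w^{t+1}_kg^t_k-D(w^{t+1}_k,w^t_k)\big)\le\sum_k\big(w^t_kg^t_k+h(w^t_k)(g^t_k)^2\big).
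\]
Now sum over $t$. We have $F^1(w^1)\le\frac{\ln K}{\eta}$, and comparing with the $k^*$-th vertex of $\Delta_K$ gives $F^{T+1}(w^{T+1})\ge\sum_tg^t_{k^*}-\frac4{3\theta}$.
\end{proof}

\section{\texorpdfstring{$O(T^{2/3})$}{O(T\^{}(2/3))} \WBB{} One-Bit Upper Bound against Fixed Prices}
\label{sec:main}

This section proves our main result.

\begin{theorem}[\WBB{} One-Bit Upper Bound against Fixed Prices]
\label{thm:main}
For adversarial values and the benchmark $\GFT^*$:
\begin{enumerate}
\item[(i)] Some \WBB{} one-bit mechanism has $2$-regret at most $92\,T^{2/3}$.
\item[(ii)] For every $\eps\in(0,1]$, some \WBB{} one-bit mechanism has $(2+\eps)$-regret $O(\eps^{-2}\log^2T)$.
\end{enumerate}
\end{theorem}

\subsection{Mechanism Design}
\label{sec:design}

Both parts use the mechanism \Block{} (Algorithm~\ref{alg:block}). It works on the fine grid $y_k=k/K$, $k\in[0:K]$, with $K=T$. For $k\in[K]$, \emph{cell} $k$ is the interval $[y_{k-1},y_k]$, and its surrogate reward is
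\[
G^t_k=L^t(y_{k-1})+R^t(y_k).
\]
Up to an additive $2/K$, this is the surrogate of \cite{Jin26}.

\begin{lemma}[Discretization]
\label{lem:disc}
Some cell $k^*$, depending only on the values, has $\sum_tG^t_{k^*}\ge\GFT^*-1$.
\end{lemma}

\begin{proof}
Let cell $k^*$ contain an optimal price $p^*$. By \eqref{eq:lip}, $L^t(p^*)+R^t(p^*)\le G^t_{k^*}+1/K$ in every round.
\end{proof}

We now define the blocks. Fix a \emph{resolution} $\lambda\in(0,\frac12]$, and put $\rho=\frac1{1+\lambda}$ and $J=\lceil\log_{1+\lambda}T\rceil$, so that $\rho^J\le1/T$. The blocks depend on the weights $w\in\Delta_K$, on an \emph{anchor} $x\in[0,1]$, and on a \emph{side}. On the \emph{seller side} they are built as follows.
\begin{itemize}
\item Cell $k$ is \emph{eligible} if $y_{k-1}\ge x$. List the eligible cells in increasing order, and let $W_k$ be the total weight of this list up to and including $k$.
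\item The \emph{level} of an eligible cell $k$ is the largest $j\in[0:J]$ with $W_k\le\rho^j$. Cells of the same level are consecutive.
\item Each level $j\in[0:J]$ is split into two \emph{blocks}. Its \emph{head} consists of its first cell, and its \emph{tail} of all its other cells. Blocks may be empty.
\item The \emph{probe} of a block with first cell $m$ is the action $(x,y_{m-1})$. The probe of an empty block is $(0,0)$.
\end{itemize}
The \emph{buyer side} is the mirror image. There, the eligible cells are those with $y_k\le x$, they are listed in decreasing order, and a block with first cell $m$ has probe $(y_m,x)$. Every probe $(p,q)$ has $p\le q$.

\Block{} takes two inputs $\gamma,\xi\in(0,\frac13]$. It uses $\lambda=\frac12$, so $\rho=\frac23$, and the parameters
\begin{align*}
\eta&=\frac{\xi\gamma}{8(J+1)},\qquad\theta=\gamma^2,\tag{the learning rates}\\
u_j&=\frac1{2(J+1)}+\frac{\rho^{j/2}}{2\sum_{i=0}^J\rho^{i/2}},\quad j\in[0:J].\tag{the distribution over levels}
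\end{align*}
Let $\pi_j=\gamma u_j/4$. This is the probability that a round probes a specified block of level $j$ on a specified side, given the anchor. Since $\sum_{i\ge0}(2/3)^{i/2}<5.5$, we have
\begin{equation}
\label{eq:pi}
\pi_j\ge\eta/\xi\qquad\text{and}\qquad\pi_j\ge\gamma\rho^{j/2}/44.
\end{equation}

\begin{algorithm}[t]
\caption{\label{alg:block}$\Block(\gamma,\xi)$}
\begin{algorithmic}[1]
\For{$t\in[T]$}
\State Compute $w^t$ by \eqref{eq:update} from the vectors $\hG^1,\dots,\hG^{t-1}$.
\State Draw $A^t\sim\mathrm{Bern}(\gamma)$.
\If{$A^t=1$}\Comment{A probing round.}
\State Draw independently $x\sim\mathrm{Unif}[0,1]$, a uniform side, and a level $j\sim u$.
\State Form the blocks of this side for $(w^t,x)$.
\State Let $C$ be the head or the tail of level $j$, by a fair coin.
\State Post the probe of $C$ and observe $Z^t$.
\State $\hG^t_k\gets Z^t\cdot\one[k\in C]/\pi_j$ for all $k\in[K]$.
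\Else\Comment{A diagonal round.}
\State Draw $k\sim w^t$, draw $y$ uniformly from $\{y_{k-1},y_k\}$, and post $(y,y)$.
\State $\hG^t\gets0$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Performance Analysis of \Block}

The mechanism is \WBB{} and uses one-bit feedback by construction. In the next three lemmas we fix a round $t$ and condition on all earlier rounds. We write $\E_t$ for the conditional expectation and drop the superscript $t$ elsewhere.

For a given side and anchor, call a cell \emph{active} if it is eligible and the probe of its block would trade. On the seller side, define
\[
\textstyle a(x)=\sum_kw_k\,\one[S\le x\le y_{k-1}\le B],\qquad c(x)=\sum_kw_k\,\one[S\le x\le y_k\le B].
\]
By \eqref{eq:LR},
\begin{equation}
\label{eq:ac}
\textstyle\int_0^1a(x)\,dx=\sum_kw_kL(y_{k-1}),\qquad\int_0^1c(x)\,dx=\sum_kw_kL(y_k).
\end{equation}
Diagonal rounds collect both of these quantities, but only the first appears in the surrogate. The second is the slack that we spend.

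\begin{lemma}[Active Cells]
\label{lem:blocks}
For every resolution $\lambda\in(0,\frac12]$ and every anchor $x$, the following hold on the seller side.
\begin{enumerate}
\item[(a)] Every cell $k$ with $S\le x\le y_{k-1}\le B$ is active.
\item[(b)] The active cells have total weight at most $a(x)+\lambda\min\{a(x),c(x)\}+1/T$.
\item[(c)] If any cell is active, then some active cell $\kappa$ has $w_\kappa\le a(x)$, and the other active cells have total weight at most $(1+\lambda)\,c(x)+1/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the first cell $m$ of the block of $k$ has $y_{m-1}\le y_{k-1}\le B$, so the probe $(x,y_{m-1})$ trades.

For (b) and (c), we may assume that some cell is active. Then $S\le x$, and some eligible cell $k$ has $y_{k-1}\le B$. Let $\kappa$ be the last such cell. It is active by (a), and $w_\kappa\le W_\kappa=a(x)$.

Let $\omega=W_\kappa-w_\kappa$ be the weight of the eligible cells before $\kappa$. Each such cell $k$ satisfies $S\le x\le y_k\le y_{\kappa-1}\le B$, so it is counted in $c(x)$. Therefore $\omega\le\min\{a(x),c(x)\}$.

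Let $\omega'$ be the weight of the active cells after $\kappa$. A block that starts after $\kappa$ has a probe that does not trade, so these cells all lie in the block of $\kappa$. There are three cases.
\begin{itemize}
\item If this block is a head, then $\omega'=0$.
\item If it is the tail of level $J$, then $\omega'\le\rho^J\le1/T$.
\item If it is the tail of a level $j<J$, then cell $\kappa-1$ is eligible and has level $j$ too. Hence $\omega=W_{\kappa-1}>\rho^{j+1}$, and $\omega'\le\rho^j-\omega<(1+\lambda)\omega-\omega=\lambda\omega$.
\end{itemize}
In all cases $\omega'\le\lambda\omega+1/T$. The active cells weigh $a(x)+\omega'$, and those other than $\kappa$ weigh $\omega+\omega'$. This gives (b) and (c).
\end{proof}

The anchor is independent of the other draws in a probing round. So for every cell $k$ and $n\in\{1,2\}$,
\begin{equation}
\label{eq:moments}
\E_t\big[(\hG_k)^n\big]=\sum_{\text{sides}}\int_0^1\one[k\text{ is active}]\cdot\pi_{j(k)}^{\,1-n}\,dx,
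\end{equation}
where $j(k)$ is the level of $k$ for the side and anchor in question.

\begin{lemma}[\Block; Optimism]
\label{lem:optimism}
For every $k\in[K]$, we have $\E_t[\hG_k]\ge G_k$.
\end{lemma}

\begin{proof}
Take $n=1$ in \eqref{eq:moments}. By Lemma~\ref{lem:blocks}(a) and \eqref{eq:LR}, the seller side contributes at least $L(y_{k-1})$. By mirror symmetry, the buyer side contributes at least $R(y_k)$.
\end{proof}

Next we charge both the bias and the second moments to the expected gains of a diagonal round,
\[
\textstyle V^t=\frac12\sum_kw^t_k\big(L^t(y_{k-1})+R^t(y_{k-1})+L^t(y_k)+R^t(y_k)\big)\in[0,1].
\]

\begin{lemma}[\Block; Bias and Second Moments]
\label{lem:charge}
\[
\textstyle\E_t\big[\sum_k\big(w_k\hG_k+h(w_k)\,\hG_k^2\big)\big]\le2V+\min\{2\xi V,\ 88\gamma\}+3/T.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:moments}, the left-hand side equals
\[
\sum_{\text{sides}}\int_0^1\sum_{k\text{ active}}\Big(w_k+\frac{h(w_k)}{\pi_{j(k)}}\Big)\,dx.
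\]
Every eligible cell has $w_k\le W_k\le\rho^{j(k)}$. Together with \eqref{eq:pi} and $\theta=\gamma^2$, this gives
\begin{equation}
\label{eq:two}
\frac{h(w_k)}{\pi_{j(k)}}\le\min\Big\{\frac{\eta w_k}{\pi_{j(k)}},\ \frac{\theta\rho^{j(k)/2}}{\pi_{j(k)}}\Big\}\le\min\{\xi w_k,\ 44\gamma\}.
\end{equation}
Consider the seller side, and apply Lemma~\ref{lem:blocks} with $\lambda=\frac12$. For the cell $\kappa$ we use all of \eqref{eq:two}. For the other active cells we use only the bound $\xi w_k\le w_k/3$. The integrand is then at most
\[
\underbrace{a(x)+\tfrac12c(x)+\tfrac1T}_{\text{first moments}}
\ +\ \underbrace{\tfrac13\big(\tfrac32c(x)+\tfrac1T\big)}_{\text{second moments, }k\ne\kappa}
\ +\ \underbrace{\min\{\xi a(x),44\gamma\}}_{\text{second moment of }\kappa},
\]
which equals $a(x)+c(x)+\min\{\xi a(x),44\gamma\}+\frac4{3T}$. The bound also holds when no cell is active, since the integrand is then zero. By \eqref{eq:ac}, the seller side contributes at most
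\[
\textstyle\sum_kw_k\big(L(y_{k-1})+L(y_k)\big)+\min\big\{\xi\sum_kw_kL(y_{k-1}),\ 44\gamma\big\}+\frac4{3T}.
\]
By mirror symmetry, the buyer side contributes at most
\[
\textstyle\sum_kw_k\big(R(y_k)+R(y_{k-1})\big)+\min\big\{\xi\sum_kw_kR(y_k),\ 44\gamma\big\}+\frac4{3T}.
\]
The two leading sums add up to $2V$, and the two minima add up to at most $\min\{2\xi V,88\gamma\}$.
\end{proof}

It remains to sum over the rounds and choose $\gamma$ and $\xi$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\M$ be \Block{} and let $U=\E[\sum_tV^t]\le T$. Probing rounds have nonnegative gains, so
\begin{equation}
\label{eq:earn}
\GFT^{\M}\ge(1-\gamma)\,U.
\end{equation}
By \eqref{eq:pi}, $0\le\hG^t_k\le\xi/\eta\le\frac1{2\eta}$. Hence Lemma~\ref{lem:ftrl} applies to every realization, with the cell $k^*$ of Lemma~\ref{lem:disc}. Taking expectations and using Lemmas~\ref{lem:optimism} and~\ref{lem:charge}, we get
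\begin{equation}
\label{eq:master}
\GFT^*\le2U+\min\{2\xi U,\ 88\gamma T\}+\frac{8(J+1)\ln T}{\xi\gamma}+\frac4{3\gamma^2}+4.
\end{equation}

For (i), set $\gamma=T^{-1/3}$ and $\xi=\frac13$. By \eqref{eq:earn}, $2U\le2\,\GFT^{\M}+2\gamma T$. Since $J=O(\log T)$ and $T$ is large,
\[
\GFT^*-2\,\GFT^{\M}\le\big(2+88+\tfrac43\big)T^{2/3}+O(T^{1/3}\log^2T)\le92\,T^{2/3}.
\]

For (ii), set $\gamma=\xi=\eps/5\le\frac15$. By \eqref{eq:earn},
\[
2U+2\xi U\le\frac{2(1+\gamma)}{1-\gamma}\,\GFT^{\M}=\Big(2+\frac{4\gamma}{1-\gamma}\Big)\GFT^{\M}\le(2+\eps)\,\GFT^{\M}.
\]
The last three terms of \eqref{eq:master} are $O(\eps^{-2}\log^2T)$.
\end{proof}

\section{\texorpdfstring{$\tO(T^{2/3})$}{Soft-O(T\^{}(2/3))} \WBB{} One-Bit Upper Bound against Distributions}
\label{sec:dist}

We now compete with a benchmark that may subsidize trades, while our mechanism still may not.

\begin{theorem}[\WBB{} One-Bit Upper Bound against Distributions]
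\label{thm:dist}
For adversarial values and the benchmark $\OPTD$:
\begin{enumerate}
\item[(i)] Some \WBB{} one-bit mechanism has $2$-regret $O(T^{2/3}\log^{2/3}T)$.
\item[(ii)] For every $\eps\in(0,1]$, some \WBB{} one-bit mechanism has $(2+\eps)$-regret $O(\eps^{-3}\log^2T)$.
\end{enumerate}
\end{theorem}

\subsection{Mechanism Design}

Here the two terms of the surrogate are optimized separately. Let $L^*=\sup_y\sum_tL^t(y)$ and $R^*=\sup_y\sum_tR^t(y)$. The following reduction is a Lagrangian bound, in the spirit of the factor-$2$ comparisons in \cite{BCWZ17,BCCF24}.

\begin{lemma}[Reduction to One Side]
\label{lem:reduction}
Suppose that a \WBB{} one-bit mechanism $\M$ satisfies $L^*\le\beta\cdot\GFT^{\M}+r$ for all values. Then some \WBB{} one-bit mechanism has $2\beta$-regret at most $2r$ against $\OPTD$.
\end{lemma}

\begin{proof}
For every $(p,q)\in[0,1]^2$, whether or not $p\le q$,
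\[
\GFT^t(p,q)+\Profit^t(p,q)=\big((q-S^t)+(B^t-p)\big)\,Z^t(p,q)\le L^t(q)+R^t(p).
\]
Summing over $t$ and averaging over a feasible $\mu$ gives $\OPTD\le L^*+R^*$.

Let $\M'$ simulate $\M$ and post the mirror image of each of its actions. The simulated copy behaves as $\M$ does on the mirrored values, so $R^*\le\beta\cdot\GFT^{\M'}+r$. Now toss one fair coin at the start and run $\M$ or $\M'$ accordingly. This mechanism earns $\frac12(\GFT^{\M}+\GFT^{\M'})$, and the claim follows.
\end{proof}

The factor $2$ is now spent, but there is another source of slack. A mechanism that aims at $L^*$ also collects the buyer's surplus, which $L^*$ does not count. The mechanism \Seller{} (Algorithm~\ref{alg:seller}) chooses its probes so that this surplus pays for the second moments. It uses the coarser grid $y_k=k/K$ and the parameters
\[
K=\big\lceil(T/\ln^2T)^{1/3}\big\rceil,\qquad H=\ln(K+1),\qquad\gamma=\frac1K,\qquad\eta=\frac{\gamma}{2HK},\qquad\theta=\infty.
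\]
Given weights $w$ and an anchor $x$, define eligible cells and their prefix sums $W_k$ as on the seller side of Section~\ref{sec:design}. An eligible cell $k$ is probed with probability
\[
\nu_k=\frac\gamma2\Big(\frac{w_k}{H\,(W_k+1/K)}+\frac1K\Big).
\]
These probabilities sum to at most $\gamma$, because
\[
\sum_{k\text{ eligible}}\frac{w_k}{W_k+1/K}\le\sum_{k\text{ eligible}}\int_{W_k-w_k}^{W_k}\frac{dv}{v+1/K}\le\int_0^1\frac{dv}{v+1/K}=H.
\]

\begin{algorithm}[t]
\caption{\label{alg:seller}\Seller}
\begin{algorithmic}[1]
\For{$t\in[T]$}
\State Compute $w^t$ by \eqref{eq:update} from the vectors $\hG^1,\dots,\hG^{t-1}$, and draw $x\sim\mathrm{Unif}[0,1]$.
\State Draw $m$, equal to each eligible cell $k$ with probability $\nu_k$ and to $\perp$ otherwise.
\If{$m\ne{\perp}$}\Comment{A probing round.}
\State Post $(x,y_{m-1})$, observe $Z^t$, and set $\hG^t_k\gets Z^t\cdot\one[k=m]/\nu_m$ for all $k\in[K]$.
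\Else\Comment{A diagonal round.}
\State Draw $k\sim w^t$, post $(y_{k-1},y_{k-1})$, and set $\hG^t\gets0$.
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Performance Analysis of \Seller}

As before, we fix a round, condition on the past, and drop the superscript $t$.

\begin{lemma}[\Seller; First and Second Moments]
\label{lem:seller}
We have $\E_t[\hG_k]=L(y_{k-1})$ for all $k\in[K]$, and
\[
\textstyle\eta\cdot\E_t\big[\sum_kw_k\hG_k^2\big]\le\sum_kw_kR(y_{k-1})+2/K.
\]
\end{lemma}

\begin{proof}
Let $I(x)=\{k\in[K]:S\le x\le y_{k-1}\le B\}$ be the set of eligible cells whose probes would trade. Then $\E_t[\hG_k]=\int_0^1\one[k\in I(x)]\,dx=L(y_{k-1})$. Since $\eta w_k/\nu_k\le(W_k+1/K)/K$,
\[
\eta\cdot\E_t\Big[\sum_kw_k\hG_k^2\Big]=\int_0^1\sum_{k\in I(x)}\frac{\eta w_k}{\nu_k}\,dx\le\frac1K+\frac1K\int_0^1\sum_{k\in I(x)}W_k\,dx.
\]
The set $I(x)$ is an initial segment of the eligible cells. For $i\in I(x)$, the interval $[y_{i-1},B]$ has length $R(y_{i-1})$, so it contains at most $K\cdot R(y_{i-1})+1$ grid points. Exchanging the order of summation gives
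\[
\sum_{k\in I(x)}W_k=\sum_{i\in I(x)}w_i\cdot\big|\{k\in I(x):k\ge i\}\big|\le K\sum_{i\in[K]}w_iR(y_{i-1})+1.
\]
Substituting this into the previous display proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dist}]
(i) Let $\M$ be \Seller, and let $U=\E[\sum_t\sum_kw^t_k(L^t(y_{k-1})+R^t(y_{k-1}))]\le T$. Given the past, a round is diagonal with probability at least $1-\gamma$, so $\GFT^{\M}\ge U-T/K$. Also $\eta\hG^t_k\le2K\eta/\gamma=1/H\le\frac12$, so Lemma~\ref{lem:ftrl} applies. By \eqref{eq:lip} and Lemmas~\ref{lem:ftrl} and~\ref{lem:seller},
\[
L^*-\frac TK\le\max_{k\in[K]}\sum_tL^t(y_{k-1})\le\frac{\ln K}{\eta}+U+\frac{2T}K.
\]
Hence $L^*-\GFT^{\M}\le4T/K+2K^2H^2=O(T^{2/3}\log^{2/3}T)$. Apply Lemma~\ref{lem:reduction} with $\beta=1$.

(ii) Let $\M$ be the following one-sided version of \Block, with $K=T$, $\lambda=\gamma=\eps/8$, and $\theta=\infty$. A diagonal round always posts the left endpoint $y_{k-1}$. A probing round always uses the seller side and draws its level uniformly. Each block is then probed with probability $\pi=\frac{\gamma}{2(J+1)}$. We use $\pi$ in place of $\pi_j$ in the estimate, and set $\eta=\gamma\pi$, so that $\eta\hG_k\le\gamma\le\frac12$.

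Lemma~\ref{lem:blocks}(a) gives $\E_t[\hG_k]\ge L(y_{k-1})$. Lemma~\ref{lem:blocks}(b) and \eqref{eq:ac} give
\[
\textstyle\E_t\big[\sum_k(w_k\hG_k+\eta w_k\hG_k^2)\big]\le(1+\gamma)\,\E_t\big[\sum_kw_k\hG_k\big]\le(1+\gamma)^2\sum_kw_kL(y_{k-1})+\frac2T.
\]
The expected gains of the round are at least $(1-\gamma)\sum_kw_kL(y_{k-1})$. So by \eqref{eq:lip} and Lemma~\ref{lem:ftrl},
\[
L^*\le\frac{(1+\gamma)^2}{1-\gamma}\,\GFT^{\M}+\frac{2(J+1)\ln T}{\gamma^2}+3.
\]
Since $\gamma\le\frac15$, the leading factor is at most $1+4\gamma=1+\eps/2$. Since $J=O(\eps^{-1}\log T)$, the additive term is $O(\eps^{-3}\log^2T)$. Apply Lemma~\ref{lem:reduction} with $\beta=1+\eps/2$.
\end{proof}

\section{\texorpdfstring{$\Omega(\min\{T^{2/3},\eps^{-2}\})$}{A} \WBB{} Two-Bit Lower Bound}
\label{sec:lower}

Finally, we show that Theorem~\ref{thm:main} trades the approximation factor against the additive loss at the right rate.

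\begin{theorem}[\WBB{} Two-Bit Lower Bound]
\label{thm:lower}
For every $\eps\in[0,1]$, every \WBB{} two-bit mechanism has $(2+\eps)$-regret $\Omega(\min\{T^{2/3},\eps^{-2}\})$ against $\GFT^*$, and hence also against $\OPTD$.
\end{theorem}

The case $\eps=0$ is due to \cite{AFF24}, and the general case follows from it by shortening the horizon. To be self-contained, we first give a short proof of their bound. Like theirs, it hides the optimal price by a random shift.

\begin{lemma}[Hard Instances; cf.\ \cite{AFF24}]
\label{lem:hard}
For every $n\in[T]$ and every \WBB{} two-bit mechanism $\M$, there are values with $S^t=B^t=0$ for all $t>n$ such that $\GFT^*-2\,\GFT^{\M}\ge n^{2/3}/320$.
\end{lemma}

\begin{proof}
Let $\ell=\frac1{10}$ and $\delta=\frac18n^{-1/3}$. Draw $\zeta\sim\mathrm{Unif}[0,\frac1{100}]$ and a uniform $i^*\in\{1,2\}$, and put $z_1=\frac14+\zeta$ and $z_2=\frac34+\zeta$. Independently in each round $t\le n$, draw a uniform center $i\in\{1,2\}$, a uniform direction, and a length $d\in\{\ell,2\ell\}$. The length is $2\ell$ with probability $\frac12+\delta$ if $i=i^*$, and with probability $\frac12-\delta$ otherwise. According to the direction, $[S^t,B^t]$ is $[z_i-d,z_i]$ or $[z_i,z_i+d]$.

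It suffices to prove the bound on average over these values, so we may assume that $\M$ is deterministic. Then $\M$ has finitely many possible actions, and for almost every $\zeta$ none of them is $(z_1,z_1)$ or $(z_2,z_2)$. Fix such a $\zeta$. Intervals from different (center, direction) classes meet only at $z_1$ or $z_2$. Hence each action of $\M$ can trade with at most one of the four classes.

The price $z_{i^*}$ earns $\frac\ell2(\frac32+\delta)$ per round in expectation. The \emph{loss} of an action is this amount minus twice the action's expected gains. Say that $(p,q)$ has \emph{type} $i\in\{1,2\}$ if $[p,q]\subseteq[z_i-\ell,z_i+\ell]$, and type $0$ otherwise.
\begin{itemize}
\item An action of type $i^*$ earns at most $\frac\ell4(\frac32+\delta)$, so its loss is nonnegative.
\item An action of type $3-i^*$ earns at most $\frac\ell4(\frac32-\delta)$, so its loss is at least $\ell\delta$.
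\item An action of type $0$ trades only if $d=2\ell$. It earns at most $\frac\ell2(\frac12+\delta)$, so its loss is at least $\ell(\frac14-\frac\delta2)\ge\frac\ell8\ge\ell\delta$.
\end{itemize}
Let $N_j$ count the actions of type $j$ in the first $n$ rounds. Given $i^*=i$, let $\mathbb{P}_i$ be the law of the feedback in these rounds, $\E_i$ its expectation, and $\Lambda_i\ge0$ the expected total loss.

The feedback to an action of type $1$ or $2$ is determined by the center and the direction, so its law does not depend on $i^*$. For type $0$, data processing bounds the Kullback--Leibler divergence of one round's feedback by that of the values, which is $2\delta\ln\frac{1+2\delta}{1-2\delta}\le16\delta^2$. The chain rule gives $\mathrm{KL}(\mathbb{P}_1\,\|\,\mathbb{P}_2)\le16\delta^2\,\E_1[N_0]$.

If $\E_1[N_0]\ge\frac1{32\delta^2}=2n^{2/3}$, then $\Lambda_1\ge\ell n^{2/3}/4$. Otherwise, by Pinsker's inequality, $\mathbb{P}_1$ and $\mathbb{P}_2$ are within total variation distance $\frac12$, and
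\[
\Lambda_1+\Lambda_2\ge\ell\delta\,\big(n-\E_1[N_1]+\E_2[N_1]\big)\ge\ell\delta n/2=\ell n^{2/3}/16.
\]
In both cases $\frac12(\Lambda_1+\Lambda_2)\ge n^{2/3}/320$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose first that $\eps\le\frac1{640}$. Let $n=\min\{T,\lfloor(640\eps)^{-3}\rfloor\}$, with $n=T$ if $\eps=0$. On the values of Lemma~\ref{lem:hard} we have $\GFT^{\M}\le n$, so
\[
\GFT^*-(2+\eps)\,\GFT^{\M}\ge\frac{n^{2/3}}{320}-\eps n\ge\frac{n^{2/3}}{640}=\Omega\big(\min\{T^{2/3},\eps^{-2}\}\big).
\]
If $\eps>\frac1{640}$, a positive constant lower bound is enough. Draw $[S^1,B^1]$ uniformly from four disjoint intervals of length $\frac15$, and set all later values to zero. Then $\GFT^*=\frac15$, while any \WBB{} mechanism earns at most $\frac1{20}$ on average. Its $(2+\eps)$-regret is therefore at least $\frac15-\frac3{20}=\frac1{20}$.
\end{proof}

\end{document}
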